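\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sa}{\mathcal{S}_{\alpha}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Smooth orthonormal bases arising from irreducible solvable actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G=P\rtimes M$ be a completely solvable Lie group, and let $\pi_\lambda=\mathrm{ind}_P^G(\chi_\lambda)$ be an irreducible representation acting in $L^2(M)$. Oussa constructed tight frames, and frames with smooth windows, in the orbits of $\pi_\lambda$. We prove that if $G$ is not nilpotent modulo the kernel of $\pi_\lambda$, then some orbit contains an orthonormal basis whose window is smooth and decays exponentially on $M$, together with all its left-invariant derivatives. No integrability is assumed, and such windows are dense in the unit sphere. Our range of decay rates is the exact range for the affine group. For square-integrable $\pi_\lambda$, it follows that such a basis exists if and only if $G$ is not nilpotent modulo the kernel.
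\end{abstract}

\section{Introduction and preliminaries}

Let $\pi$ be an irreducible unitary representation of a Lie group $G$ in an infinite-dimensional Hilbert space. Given a vector $f$, called the \textbf{window}, and a discrete set $\Gamma\subset G$, the system $\pi(\Gamma)f$ is a \textbf{frame} if there are constants $0<a\leq b$ such that
\[
a\|h\|^2\leq\sum_{\gamma\in\Gamma}|\langle h,\pi(\gamma)f\rangle|^2\leq b\|h\|^2
\]
for all $h$. The frame is \textbf{tight} if $a=b$ and \textbf{Parseval} if $a=b=1$. A Parseval frame with $\|f\|=1$ is an \textbf{orthonormal basis}. We ask whether an orthonormal basis of this form can have a smooth and rapidly decreasing window.

Oussa \cite{O1} studied irreducible representations of completely solvable groups $P\rtimes M$ which are induced from a character of $P$. His main theorem gives a tight frame for $L^2(M)$ with a discontinuous window, and his second theorem gives a frame with a window in $C_c^\infty(M)$. In \cite{O2} he obtained Parseval frames with smooth compactly supported windows. More recently he found nearly Parseval frames, without regularity of the window, for all infinite-dimensional irreducible representations of exponential groups \cite{O4}. For nilpotent groups, orthonormal bases were constructed by Gr\"ochenig and Rottensteiner \cite{GR} and by Oussa \cite{O3}.

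The known general results on bases with smooth windows are negative. Extending the Balian--Low theorem and its version for homogeneous groups \cite{GRRV}, Enstad and van Velthoven \cite[Theorem 1.2]{EV} proved the following. If an irreducible representation of a connected, simply connected, nonabelian nilpotent Lie group is square-integrable modulo the center, then the orbit of a smooth vector contains no Riesz basis.

Our objective is to show that, within the class of \cite{O1}, smoothness and rapid decay on $M$ can obstruct orthonormal bases only in the nilpotent case. In every other case the tight frame of \cite{O1} can be replaced by an orthonormal basis with a smooth, exponentially decreasing window.

\subsection{Notation}

\begin{itemize}
\item We write $\e(x)=e^{2\pi ix}$ and $\widehat\nu(b)=\int\e(bx)\,d\nu(x)$. Integrable functions on $\R$ are identified with measures, and $\|\varphi\|_{C^r}=\max_{i\leq r}\sup|\varphi^{(i)}|$.

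\item The space $L^2(M)$ is formed with a left Haar measure $\mu_M$. Its norm is $\|\cdot\|$, and its inner product is linear in the first variable.

\item We fix an inner product on the Lie algebra $\mathfrak m$ of $M$. The distance from $m\in M$ to the identity in the associated left-invariant Riemannian metric is $|m|$.

\item We fix a basis of left-invariant vector fields on $M$, and write $X_I$ for a product of $|I|$ of them. For $\alpha\geq0$, $\Sa(M)$ is the Fr\'echet space of smooth functions for which all the norms
\[
\|f\|_r=\sum_{|I|\leq r}\big\|e^{\alpha|\cdot|}X_If\big\|\qquad(r=0,1,2,\dots)
\]
are finite. By the local Sobolev inequality, such functions satisfy $|X_If(m)|\leq C_Ie^{-\alpha|m|}$. If $M=\R^n$ and $\alpha>0$, they are Schwartz functions.
\end{itemize}

\subsection{Completely solvable Lie groups}

A connected, simply connected solvable Lie group is \textbf{completely solvable} if all the operators $\mathrm{ad}(X)$ have real spectrum. We work under the hypothesis of \cite{O1}.

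\begin{condition}\label{cond}
The group $G=P\rtimes M$ is completely solvable, with closed subgroups $P=\exp\mathfrak p$ and $M=\exp\mathfrak m$, and $\dim M\geq1$. The functional $\lambda\in\mathfrak p^*$ defines a character $\chi_\lambda(\exp X)=\e(\lambda(X))$ of $P$, and $\pi_\lambda=\mathrm{ind}_P^G(\chi_\lambda)$ is irreducible.
\end{condition}

For $X\in\mathfrak p$ put $\xi_X(m)=\lambda(Ad(m^{-1})X)$. The representation acts in $L^2(M)$ by
\[
\pi_\lambda(\exp X)f=\e(\xi_X)f,\qquad[\pi_\lambda(n)f](m)=f(n^{-1}m)\quad(n\in M).
\]
Under left translation, the space $\mathcal V=\{\xi_X:X\in\mathfrak p\}$ is a quotient of the $M$-module $\mathfrak p$. Define
\[
\varrho=\max\{\text{spectral radius of }A\text{ on }\mathcal V:\ A\in\mathfrak m,\ |A|=1\}.
\]
Let $G_\lambda$ be the quotient of $G$ by the identity component of $\ker\pi_\lambda$. We shall see in Lemma \ref{root} that $\varrho>0$ exactly when $G_\lambda$ is not nilpotent.

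\subsection{Wavelet theory and time-frequency analysis}

The following examples show which representations have $\varrho>0$.

\begin{itemize}
\item (\textbf{Affine group}) Here $M=\R$, and $\varrho=1$ for the usual metric. After a reflection of the variable, the orbit of $f\in L^2(\R)$ consists of the functions
\begin{equation}\label{affine}
\e(be^t)f(t-a),\qquad a,b\in\R.
\end{equation}
This is the wavelet representation in the Hardy space, with $t$ the logarithm of the frequency.

\item (\textbf{Toeplitz shearlet groups}) An element of $\mathfrak m$ acts on $\mathfrak p$ as the identity, so $\varrho>0$.

\item (\textbf{Solvable extensions of $\R^n$}) For $G=\R^n\rtimes\exp(\R A)$ we have $\varrho>0$ unless $\lambda\circ A^n=0$. This includes $A=\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$ with $\lambda=(1,0)$, and $A=\mathrm{diag}(1,-1)$ with $\lambda=(1,1)$. Neither of these representations is square-integrable.

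\item (\textbf{Heisenberg groups}) A Schr\"odinger representation has $\varrho=0$. Its outer tensor product with any of the preceding representations with $\varrho>0$ again has $\varrho>0$.
\end{itemize}

\subsection{Short overview of the main results}

\subsubsection{Orthonormal bases with smooth windows}

Our construction has three stages.

\begin{enumerate}
\item We find two one-parameter subgroups of $G$ which act as dilations and modulations. Only these are used, and they need not act irreducibly.

\item We build a function in $\Sa(M)$ whose modulates along a large set of integers are orthogonal. This property depends only on the modulus of the function.

\item We change its phase far out in $M$, so that a new finite block of orbit vectors captures a fixed fraction of a prescribed vector. Small corrections restore exact orthogonality, and the step is repeated.
\end{enumerate}

\begin{theorem}\label{Main}
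Assume Condition \ref{cond}, and suppose that $G_\lambda$ is not nilpotent. Let $0\leq\alpha<\varrho/2$. Then there exist $f\in\Sa(M)$ and a discrete set $\Gamma\subset G$ such that $\pi_\lambda(\Gamma)f$ is an orthonormal basis for $L^2(M)$. Such windows $f$ are dense in the unit sphere of $L^2(M)$. Moreover, $\Gamma$ can be taken inside $\exp(\Z A_0)\exp(\Z Y)$ for fixed elements $A_0\in\mathfrak m$ and $Y\in\mathfrak p$.
\end{theorem}

Storing small copies of target vectors in one generator is an established idea; see \cite{Ol,FOSZ} for translates and \cite{O4} for group orbits. The new difficulty is to do so with exact orthogonality and with bounds on all derivatives. Our sets of integers resemble the spectra of Cantor measures \cite{JP}. We also borrow from convex integration the use of a fast oscillating phase with prescribed mean.

\subsubsection{Sharpness}

The constant $1/2$ in Theorem \ref{Main} cannot be increased, and the compact support of the windows in \cite{O1,O2} cannot in general be retained.

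\begin{theorem}\label{sharp}
Suppose that $f\in H^1(\R)$ and $\int(|f|^2+|f'|^2)e^{|t|}\,dt<\infty$. Then no family of functions of the form (\ref{affine}) is an orthonormal basis for $L^2(\R)$. Hence, for the affine group, $\Sa(\R)$ contains the window of an orthonormal basis if and only if $\alpha<1/2$.
\end{theorem}

This complement is in the line of Auscher's theorem \cite{Au} on regular Hardy space wavelets over the dyadic grid. Its proof is an index argument, of a kind familiar from the study of localized Wannier bases \cite{LT}. Combining Theorem \ref{Main} with \cite{EV}, we also obtain the following.

\begin{corollary}\label{dich}
Assume Condition \ref{cond}, and let $\pi_\lambda$ be square-integrable modulo the center of $G_\lambda$. There is an orthonormal basis $\pi_\lambda(\Gamma)f$ with $f\in\Sa(M)$ for some $\alpha>0$ if and only if $G_\lambda$ is not nilpotent.
\end{corollary}

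We do not settle the case in which $G_\lambda$ is nilpotent and $\pi_\lambda$ is not square-integrable modulo the center. Nor do we claim that $\varrho/2$ is optimal for every group. As in \cite{O1}, smoothness refers to the window as a function on $M$; the windows of Theorem \ref{Main} are not asserted to be smooth vectors of $\pi_\lambda$.

\section{A toy example}

This section explains the exponent $1/2$ and is not used in the proofs. In $L^2(\R)$ put $\xi=e^t$, $E_bf=\e(b\xi)f$ and $L_sf(t)=f(t-\log s)$. Let $h\in C_c^\infty(\R)$ be a unit vector, and consider a window
\[
f=f_0+N^{-1/2}L_{1/s}h,
\]
where $L_sf_0$ vanishes on the support of $h$. For $0\leq d<N$ we have
\[
\langle L_sE_df,h\rangle=N^{-1/2}\langle E_{d/s}h,h\rangle=N^{-1/2}\big(1+O(N/s)\big).
\]
If these $N$ vectors are orthonormal and $s=N^{1+\varepsilon}$, then their span nearly contains $h$. The stored copy of $h$ has size $O(N^{-1/2}s^\alpha)$ in each norm of $\Sa(\R)$. This tends to zero when $\alpha<1/2$ and $\varepsilon$ is small.

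Orthogonality means that the distribution of $\xi$ under $|f|^2dt$ has vanishing Fourier transform at $1,\dots,N-1$. The stored copy puts mass $1/N$ close to the origin. The comb $N^{-1}\sum_{i=0}^{N-1}\delta_{i/N}$ shows that the two requirements are compatible, but it is far too rough. We shall use a nested sequence of much shorter combs, each one replacing the tooth at the origin of the preceding comb.

\section{Intermediate results}

\subsection{Dilations and modulations}

\begin{lemma}\label{root}
The group $G_\lambda$ is nilpotent if and only if $\varrho=0$. If $\varrho>0$, there are $A\in\mathfrak m$ with $|A|=1/\varrho$ and $Y\in\mathfrak p$ such that $\xi=\xi_Y$ takes a positive value and
\begin{equation}\label{hom}
\xi(\exp(tA)m)=e^t\xi(m).
\end{equation}
\end{lemma}

\begin{proof}
The Lie algebra of $G_\lambda$ is $\mathcal V\rtimes\mathfrak m$, with $\mathcal V$ abelian. It is not nilpotent if $\varrho>0$. In that case, since all eigenvalues are real, some $A$ of norm $1/\varrho$ has the eigenvalue $-1$ on $\mathcal V$. An eigenvector of suitable sign gives $\xi$.

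Next, $M$ acts faithfully on $\mathcal V$. Indeed, if $n$ acts trivially, so do its conjugates, and therefore $\xi_X(mn)=\xi_X(m)$ for all $X$ and $m$. Right translation by $n$ then commutes with $\pi_\lambda$, so $n$ is the identity by Schur's lemma. If $\varrho=0$, Engel's theorem identifies $\mathfrak m$ with an algebra of strictly triangular operators on $\mathcal V$. Hence $\mathcal V\rtimes\mathfrak m$ is nilpotent.
\end{proof}

For the rest of this section we fix such $A$ and $\xi$, and we assume that
\[
\kappa=\alpha|A|<1/2.
\]
Irreducibility and solvability play no further role in the construction.

Since $\xi$ is analytic, $M^\circ=\{\xi\neq0\}$ is conull. Thus $\D=C_c^\infty(M^\circ)$ is dense in $L^2(M)$. By (\ref{hom}), $\Sigma=\{|\xi|=1\}$ is a hypersurface, and $(t,\sigma)\mapsto\exp(tA)\sigma$ is a diffeomorphism from $\R\times\Sigma$ onto $M^\circ$. In these coordinates $\xi=\pm e^t$ and $d\mu_M=dt\,d\sigma$, where $d\sigma$ is a smooth positive density.

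For $s>0$ and $b\in\R$ put
\[
L_s=\pi_\lambda(\exp((\log s)A)),\qquad E_b=\pi_\lambda(\exp(bY)).
\]
Then $E_bf=\e(b\xi)f$ and $L_s(\varphi(\xi)f)=\varphi(\xi/s)L_sf$. In particular $L_sE_b=E_{b/s}L_s$. We say that $f$ \textbf{lives in} $I\subset(0,\infty)$ if $f=0$ almost everywhere on $\{|\xi|\notin I\}$. In that case $L_sf$ lives in $sI$.

The image of $|f|^2d\mu_M$ under $\xi$ has a density $w_f$. It satisfies $w_{L_sf}(x)=s^{-1}w_f(x/s)$, and $w_f\in C_c^\infty(\R\setminus\{0\})$ when $f\in\D$. To produce prescribed densities, fix a unit vector $\chi\in C_c^\infty(\Sigma)$ supported in $\{\xi=1\}$. For $\varphi\in C_c^\infty(0,\infty)$ define
\[
J\varphi(t,\sigma)=\varphi(e^t)e^{t/2}\chi(\sigma).
\]
Then $J\varphi\in\D$ and $w_{J\varphi}=|\varphi|^2$. We shall use three estimates:
\begin{align}
\|L_sf\|_r&\leq\max(s,1/s)^\kappa\|f\|_r,\label{N1}\\
\|\varphi(\xi)g\|_r&\leq C(g,r)\|\varphi\|_{C^r}&&(g\in\D),\label{N2}\\
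\|J\varphi\|_r&\leq C_rR^{r+2}\|\varphi\|_{C^r}&&(\operatorname{supp}\varphi\subset[1/R,R],\ R\geq2).\label{N3}
\end{align}
The first follows from left invariance and $|nm|\leq|n|+|m|$, and the second from the chain rule. For the third, take a smooth dyadic partition of unity $\sum_i\vartheta(2^{-i}x)=1$ on $(0,\infty)$. Then apply the first two estimates to the $O(\log R)$ nonzero terms of $J\varphi=\sum_i2^{i/2}L_{2^i}(\varphi(2^i\xi)J\vartheta)$.

For $d\in\Z$ and $s\in\{1,4^{-1},4^{-2},\dots\}$ put $C_f(d,s)=\langle E_dL_sf,f\rangle$. Then $C_f(d,1)=\widehat{w_f}(d)$ depends only on $|f|$. If $s\leq s'$ are powers of $4$ and $d,d'\in\Z$, then
\begin{equation}\label{gram}
\langle L_sE_df,L_{s'}E_{d'}f\rangle=C_f(ds'/s-d',\,s/s').
\end{equation}

Finally, choose $\varphi_0\in C_c^\infty(1,3)$ with $\sum_{n\in\Z}|\varphi_0(x+n)|^2=1$. Put $p=J\varphi_0$ and $p_S=L_Sp$. The function $p_S$ lives in $[S,3S]$. If $S$ is a positive integer and $Q$ is continuous and $1$-periodic, then
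\begin{equation}\label{per}
\int_MQ(\xi)|p_S|^2d\mu_M=\int_0^1Q(x)\,dx.
\end{equation}

\subsection{Correction of inner products}

\begin{lemma}\label{correct}
For all $n$ and $r$ there is a constant $C=C(n,r)$ with the following property. Let $R\geq4$ be an integer, and let $f\in L^2(M)$ live in $(0,R]$. Let $a(d,s)$ be complex numbers, indexed by $d\in\Z$ and the powers $s$ of $4$ in $[1/R,1]$. Assume that $a(d,s)=0$ unless $|d|\leq R$ and $s$ is one of at most $n$ distinct values $s_i<1$. Then there is $v\in\D$, living in $[R^3,R^C]$, such that $\|v\|_r\leq R^C\max|a|^{1/2}$ and
\[
C_{f+v}(d,s)=C_f(d,s)+a(d,s)\qquad\text{for }1/R\leq s\leq1,\ (d,s)\neq(0,1).
\]
\end{lemma}

\begin{proof}
We may assume that $a\neq0$. Put $\tau^2=6R\max|a|$ and $Q_i(x)=\tau^{-2}\sum_da(d,s_i)\e(-dx)$. Then $|Q_i|\leq1/2$ and $\|Q_i\|_{C^r}\leq(2\pi R)^r$. With $S_i=R^{8i}$, define
\[
v=\tau\sum_{i}\Big[p_{S_i}+L_{1/s_i}\big(Q_i(\xi)p_{S_i}\big)+L_{1/s_i}\big((1-|Q_i(\xi)|^2)^{1/2}p_{R^4S_i}\big)\Big].
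\]
The norm bound follows from (\ref{N1}), (\ref{N2}) and the identity $Q(\xi)p_S=L_S(Q(S\xi)p)$.

Each piece of $v$ lives in an interval of the form $[x,3x]$. These intervals are separated from one another, and from $(0,R]$, by ratios larger than $R$, except for the first two pieces in each bracket. So for $s<1$, the only contribution to $C_{f+v}-C_f$ occurs when $s=s_i$ and $L_s$ moves the second piece of the $i$th bracket onto the first. By (\ref{per}) it equals
\[
\tau^2\int_0^1\e(dx)Q_i(x)\,dx=a(d,s_i).
\]
For $s=1$ and $d\neq0$ there are no cross terms. The first piece contributes zero, and the other two together contribute $\tau^2\int_0^1\e(dx/s_i)\,dx=0$.
\end{proof}

\subsection{A smooth comb}

The next lemma provides one comb. The measure $\nu$ stands for all later combs, and the term containing $w$ reserves room for a stored vector.

\begin{lemma}\label{comb}
Let $k\geq10$ be an integer, and let $w\in C_c^\infty(\R\setminus\{0\})$ be a probability density. The following holds for every sufficiently large integer $K$, with $N=K^k$ and $\delta=1/(NK^3)$. For each positive measure $\nu$ of mass $1/N$ on $[-\delta,\delta]$, there is a real smooth function $\varphi$, supported in $[1/(2N),1]\cup[K^4,K^6]$, such that
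\[
\rho(x)=\varphi(x)^2+K^{-1}w(x/K)\sin^2(\pi x)
\]
has these properties.
\begin{enumerate}
\item[(i)] The measure $\nu+\rho$ has mass $1+1/K$.
\item[(ii)] $|\widehat\nu(b)+\widehat\rho(b)|\leq K^{-2k^3}$ whenever $|b-n|\leq K^{-6}$ for an integer $n$ with $1\leq|n|\leq N-2$.
\item[(iii)] $\|\varphi\|_{C^r}\leq N^{2r+2}$ for $r\leq k$, and $|\widehat\rho(b)|\leq(NK^4/|b|)^{3k^3}$ for $b\neq0$.
\end{enumerate}
For fixed $K$, every derivative of $\varphi$ is bounded independently of $\nu$.
\end{lemma}

\begin{proof}
Put $\ell=3k^3$. Implied constants are independent of $K$ and $\nu$. Sums over $n$ run through $1\leq|n|\leq N-2$.

\emph{A first approximation.} Choose a real $\theta\in C_c^\infty(-1,1)$ with $\int\theta^2=1$, and put
\[
\varphi_1(x)=(N\delta)^{-1/2}\sum_{i=1}^{N-1}\cos(\pi i/N)\,\theta\Big(\frac{x-i/N}{\delta}\Big).
\]
The summands have disjoint supports in $[1/(2N),1]$. Let $\rho_0(x)=K^{-1}w(x/K)\sin^2(\pi x)$ and $\nu_1=\nu+\varphi_1^2+\rho_0$. Writing $\Theta=\widehat{\theta^2}$ and $\Delta(b)=N^{-1}\sum_{i=0}^{N-1}\e(ib/N)$, we have
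\begin{align*}
\widehat{\nu_1}(b)={}&\Big(\tfrac12\Delta(b)+\tfrac14\Delta(b+1)+\tfrac14\Delta(b-1)\Big)\Theta(\delta b)\\
&+\Big(\widehat\nu(b)-N^{-1}\Theta(\delta b)\Big)\\
&+\Big(\tfrac12\widehat w(Kb)-\tfrac14\widehat w(K(b+1))-\tfrac14\widehat w(K(b-1))\Big).
\end{align*}
In particular $\nu_1$ has mass $1+O(K^{-3})$.

Let $b=n+y$ with $|y|\leq K^{-4}$. We have $\Delta(y)=1+O(|y|)$, and $\Delta(i+y)=O(|y|/\dist(i,N\Z))$ for integers $i\notin N\Z$. Hence the first line equals $\frac14\mathbf 1_{|n|=1}$, up to errors whose sum over $n$ is $O(K^{-4}\log N+\delta)$. The second line is $O(\delta)$, and $N\delta=K^{-3}$. The third line equals $-\frac14\mathbf 1_{|n|=1}+O(K^{-3}|n|^{-3})$. Consequently,
\begin{equation}\label{small}
\sum_n\ \sup_{|y|\leq K^{-4}}|\widehat{\nu_1}(n+y)|=O(K^{-3}).
\end{equation}

\emph{A signed correction.} Let $\psi\in C_c^\infty(-1,1)$ be even, with $0\leq\psi\leq1$ and $\psi=1$ on $[-1/2,1/2]$. Define a real Schwartz function $q$ by
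\[
\widehat q(b)=\widehat{\nu_1}(b)\sum_n\psi(K^4(b-n)).
\]
By (\ref{small}), $q^{(i)}=O(K^{-7}N^i)$ for each $i$. Also, $q$ is the convolution of $\nu_1$ with a function bounded by $2NK^{-4}|\widehat\psi(x/K^4)|$. Since $|x|=O(K)$ on the support of $\nu_1$, it follows that $\int_{|x|\geq K^5}|q|=O(K^{-\ell})$.

Put $q_1(x)=q(x)\psi(x/(2K^5))$ and
\[
q_2(x)=\sum_{i=1}^{\ell}(-1)^i\binom{\ell}{i}q_1(x-3iK^5).
\]
Then $q_2$ is supported in $[K^5,(3\ell+2)K^5]$, it satisfies $q_2^{(i)}=O(K^{-7}N^i)$, and
\[
\widehat{q_2}(b)=\big(\widehat q(b)+O(K^{-\ell})\big)\big((1-\e(3K^5b))^\ell-1\big).
\]
Thus $\int q_2=O(K^{-\ell})$. For $b$ as in (ii) we have $\widehat q(b)=\widehat{\nu_1}(b)$ and $1-\e(3K^5b)=O(1/K)$. Therefore $\widehat{\nu_1}(b)+\widehat{q_2}(b)=O(K^{-\ell})$.

\emph{Positivity.} Choose a real $\zeta\in C_c^\infty(1/2,3\ell+3)$ with $\int\zeta^2=1$ which is a positive constant on $[1,3\ell+2]$. Define $a$ so that $\nu_1+q_2$ has mass $1+1/K-a$. Then $a=K^{-1}+O(K^{-3})$, and so $K^5q_2/a=O(1/K)$. The function
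\[
\varphi_2(x)=a^{1/2}K^{-5/2}\zeta(x/K^5)\Big(1+\frac{K^5q_2(x)}{a\zeta(1)^2}\Big)^{1/2}
\]
is therefore smooth, and $\varphi_2^2=aK^{-5}\zeta(\cdot/K^5)^2+q_2$. The first term on the right has mass $a$, and its Fourier transform is $O(K^{-\ell})$ for $|b|\geq1/2$. Hence $\varphi=\varphi_1+\varphi_2$ has the required support and satisfies (i) and (ii) for large $K$.

Finally, $\|\varphi\|_{C^r}=O(K^{3/2}\delta^{-r})$ for each $r$, and $\int|\rho^{(\ell)}|=O(\delta^{-\ell})$. These bounds give (iii) and the last assertion.
\end{proof}

\subsection{The modulus of the window}

Choose a countable uniformly dense subset of $\{g\in\D:g\geq0,\ \|g\|=1\}$. Call its elements \textbf{profiles}, and list them as $g_{10},g_{11},\dots$, repeating each one infinitely often.

If $h\in\D$, $\|h\|<2$, and $Z\subset M^\circ$ is a compact set containing the support of $h$, then some profile $g$ satisfies
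\begin{equation}\label{dom}
2g>|h|\quad\text{on }Z.
\end{equation}
To see this, multiply $(|h|^2/4+\eta)^{1/2}$ by a nonnegative cutoff equal to $1$ on $Z$. For small $\eta>0$ the result has norm less than $1$. Normalize it and approximate it by a profile.

Fix $0<\varepsilon<\min(1/4,1/2-\kappa)$. Starting from $k_1=10$ and a large power $B_1$ of $4$, we define parameters recursively. Let $K_j$ be the least power of $4$ with $K_j^{k_j^2}\geq B_j$, and put
\[
N_j=K_j^{k_j},\qquad B_{j+1}=B_jN_jK_j^{20}H_j.
\]
At each step there are two options. Either $k_{j+1}=k_j$ and $H_j=1$, or $k_{j+1}=k_j+1$ and $H_j$ is the least power of $4$ with $H_j\geq B_j^\varepsilon$. In the second case we call $j+1$ a \textbf{storage level}.

While $k_j$ is constant, $B_j$ grows doubly exponentially. By taking $B_1$ large and postponing each increase long enough, we can therefore arrange that $k_j\to\infty$ and that the following hold.
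\begin{itemize}
\item $K_j\geq2^{j+3}$, and Lemma \ref{comb} applies to $k_j$, $w_{g_{k_j}}$ and $K_j$.
\item The profile $g_{k_j}$ lives in $[2/K_j,K_j]$, and its constants in (\ref{N2}) are at most $K_j$ for $r\leq k_j$.
\item From one increase of $k_j$ to the next, $\log B_j$ at least doubles.
\end{itemize}
Since $16\leq K_j\leq4B_j^{1/k_j^2}$, we have $K_j\leq B_j^{2/k_j^2}$. It follows that
\begin{equation}\label{par}
N_j\leq B_j^{2/k_j}=B_j^{o(1)},\qquad B_{j+1}\leq B_j^2,\qquad K_{j+1}\leq K_j^2,\qquad\frac{K_{j+1}^6}{B_{j+1}}\leq\frac1{B_jN_jK_j^3}.
\end{equation}

Next, define the sets of integers
\[
\Lambda_j=\Big\{\sum_{i<j}n_iB_i:0\leq n_i\leq N_i-2\Big\},\qquad\Lambda=\bigcup_j\Lambda_j,\qquad\Lambda^*=(\Lambda-\Lambda)\setminus\{0\}.
\]
For $j\geq2$,
\begin{equation}\label{digits}
\max\Lambda_j\leq2N_{j-1}B_{j-1}\leq B_jK_j^{-6}H_{j-1}^{-1}.
\end{equation}
In particular the digits $n_i$ are unique.

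Given $0<c_1\leq1$, define masses $c_j$ by $(1+1/K_{j+1})c_{j+1}=c_j/N_j$. Since $\sum1/K_j<\infty$,
\begin{equation}\label{cap}
c:=\inf_jc_j\,\#\Lambda_j=c_1\prod_{i\geq1}\frac{1-1/N_i}{1+1/K_{i+1}}>0.
\end{equation}
We have $B_j=B_1\prod_{i<j}N_i^{1+20/k_i}H_i$, and the doubling requirement gives $\prod_{i<j}H_i\leq B_j^{2\varepsilon+o(1)}$. Hence $c_j\leq\prod_{i<j}N_i^{-1}\leq B_j^{-1+2\varepsilon+o(1)}$, that is,
\begin{equation}\label{decay}
c_j^{1/2}B_j^\kappa\leq B_j^{-(1/2-\kappa-\varepsilon)+o(1)}.
\end{equation}

\begin{proposition}\label{tree}
There are functions $\varphi_j$, independent of $c_1$ and with the supports and bounds of Lemma \ref{comb} for $K=K_j$ and $k=k_j$, such that the following holds. Put
\[
F_j=c_j^{1/2}\Big(L_{1/B_j}J\varphi_j+L_{K_j/B_j}\Big(g_{k_j}\frac{1-\e(K_j\xi)}2\Big)\Big).
\]
Then $F=\sum_jF_j$ converges in $\Sa(M)$, and for every $r$ we have $C_F(d,1)=O(|d|^{-r})$ on $\Lambda^*$. The functions $F_j$ live in the disjoint intervals $[1/(2N_jB_j),K_j^6/B_j]$, and $\sum_{i\geq j}\|F_i\|^2=c_j(1+1/K_j)$.
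\end{proposition}

\begin{proof}
Fix $n$ and let $\nu_n$ be the point mass of weight $1/N_n$ at the origin. We work downward from $j=n$. Apply Lemma \ref{comb} to $\nu_j$ to obtain $\varphi_j$ and $\rho_j$. Then let $\nu_{j-1}$ be $c_j/c_{j-1}$ times the image of $\nu_j+\rho_j$ under $x\mapsto xB_{j-1}/B_j$. This measure has mass $1/N_{j-1}$, and by (\ref{par}) it has the support required by the lemma.

Now let $n\to\infty$. Along a diagonal subsequence, every $\varphi_j$ converges in $C^\infty$ and every $\nu_j$ converges weakly. The limits satisfy the same recursion and properties (i)--(iii).

The two terms of $F_j$ live in disjoint sets, so $w_{F_j}(x)=c_jB_j\rho_j(B_jx)$. The intervals in the statement are disjoint by (\ref{par}). Iterating the recursion and using $c_j\to0$, we see that $\sum_{i\geq j}w_{F_i}$ is the image of $c_j(\nu_j+\rho_j)$ under $x\mapsto x/B_j$. This gives the formula for the masses, and also
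\begin{equation}\label{split}
C_F(d,1)=c_j(\widehat{\nu_j}+\widehat{\rho_j})(d/B_j)+\sum_{i<j}c_i\widehat{\rho_i}(d/B_i).
\end{equation}
By (\ref{N1})--(\ref{N3}) and (iii), $\|F_j\|_r\leq c_j^{1/2}B_j^{\kappa+o(1)}$ for fixed $r$. The series therefore converges in $\Sa(M)$ by (\ref{decay}).

Let $d\in\Lambda^*$ be the difference of two elements of $\Lambda$ whose highest differing digit has index $j$. By (\ref{digits}), property (ii) applies to $b=d/B_j$, and $B_j/2\leq|d|\leq B_j^2$. The first term of (\ref{split}) thus has modulus at most $B_j^{-2k_j}\leq|d|^{-k_j}$.

For $i<j$ put $z=|d|/(B_iN_iK_i^4)$. Then $z\geq K_i$ and $|d|\leq K_i^{2k_i^2}z\leq z^{3k_i^2}$. By (iii),
\[
|\widehat{\rho_i}(d/B_i)|\leq z^{-3k_i^3}\leq|d|^{-k_i}.
\]
Given $r$, only finitely many $i$ have $k_i<r$, and for these $\widehat{\rho_i}$ is a Schwartz function. Only finitely many $d$ have $k_j<r$. Since $\sum c_i<\infty$, the estimate follows.
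\end{proof}

\begin{definition}\label{adm}
A pair $(f,\Gamma)$ is \textbf{admissible} if the following hold.
\begin{enumerate}
\item[(a)] The function $f\in\Sa(M)$ lives in a bounded interval, satisfies $1/2<\|f\|<2$, and agrees with $F$ on $\{|\xi|<x_0\}$ for some $x_0>0$.
\item[(b)] $C_f(d,1)=0$ for all $d\in\Lambda^*$.
\item[(c)] The set $\Gamma$ is a union of $n\geq0$ blocks $\{L_{s_i}E_d:d\in\Lambda_{j_i}\}$, where $1\leq s_1<\dots<s_n$ are powers of $4$. The vectors $\gamma f$, $\gamma\in\Gamma$, are pairwise orthogonal.
\end{enumerate}
\end{definition}

Property (b) already gives orthogonality inside each block.

\begin{lemma}\label{start}
Let $h\in\D$ be a unit vector and $0<\eta<1/2$. For suitable $B_1$ and $c_1$ there is an admissible pair $(f,\emptyset)$ with $\|f-h\|<\eta$.
\end{lemma}

\begin{proof}
For large $B_1$, the functions $h$ and $F$ live in disjoint intervals. By Proposition \ref{tree},
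\[
Q(x)=\sum_{d\in\Lambda^*}\big(\widehat{w_h}(d)+C_F(d,1)\big)\e(-dx)
\]
is a real smooth periodic function. Since $\Lambda^*\subset B_1\Z$, we can take $B_1$ large and then $c_1$ small so that $\sup|Q|<\eta^2/4$ and $\|F\|<\eta/2$. For a large integer $S$ put
\[
f=h+F+\big(\eta^2/4-Q(\xi)\big)^{1/2}p_S.
\]
By (\ref{per}), the last term has norm $\eta/2$, and (b) holds.
\end{proof}

\subsection{Adding a block}

\begin{proposition}\label{step}
Let $(f,\Gamma)$ be admissible, and let $z\in L^2(M)$, $r\geq0$ and $\eta>0$. There is an admissible pair $(\widetilde f,\widetilde\Gamma)$ such that $\Gamma\subset\widetilde\Gamma$, $\|\widetilde f-f\|_r<\eta$, and
\[
\dist(z,\spn\widetilde\Gamma\widetilde f)\leq(1-c/3600)^{1/2}\dist(z,\spn\Gamma f)+\eta,
\]
where $c$ is the constant in (\ref{cap}).
\end{proposition}

\begin{proof}
Let $z_0$ be the component of $z$ orthogonal to $\Gamma f$. We may assume that $z_0\neq0$, and we put $z_1=z_0/\|z_0\|$. Let $n$ be the number of blocks of $\Gamma$, and let $C=C(n,r)$ be given by Lemma \ref{correct}. Fix a positive integer $\ell$ with $\varepsilon\ell>8C$. The index $\iota=(\gamma,i)$ runs through $\Gamma\times\{0,\dots,\ell-1\}$.

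\medskip\noindent\emph{Step 1: a target with vanishing moments.}
Since $\D$ is dense and $\Gamma$ is finite, there is $h_0\in\D$ orthogonal to $\Gamma f$ with $\|h_0-z_1\|<\sqrt c/120$. For a large integer $S$ put
\[
f^{(1)}=f+S^{-3/4}p_S,\qquad a_\iota=\xi^i\gamma f^{(1)},\qquad b_\iota=(\xi/S)^i\gamma p_S.
\]
By (\ref{N1}), $\|f^{(1)}-f\|_r=O(S^{-1/4})$. The pair $(f^{(1)},\Gamma)$ is admissible by (\ref{gram}), (\ref{per}) and disjointness of supports.

If $\gamma=L_sE_d$, then $b_\iota=s^iL_{sS}(\xi^i\e(dS\xi)p)$. Different values of $s$ give disjoint supports. For equal $s$ and different $d$, the inner products tend to zero as $S\to\infty$, by the Riemann--Lebesgue lemma. The functions $\xi^ip$ are linearly independent. Thus the Gram matrix of the $b_\iota$ converges to an invertible block diagonal matrix.

For large $S$ and $\iota'=(\gamma',i')$ we have
\[
\langle b_\iota,a_{\iota'}\rangle=S^{i'-3/4}\langle b_\iota,b_{\iota'}\rangle,\qquad\langle h_0,a_{\iota'}\rangle=\langle h_0,\xi^{i'}\gamma'f\rangle.
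\]
The last number is independent of $S$ and vanishes for $i'=0$. Hence the equations
\[
\Big\langle h_0+\sum_\iota x_\iota b_\iota,\ a_{\iota'}\Big\rangle=0\qquad\text{for all }\iota'
\]
have a solution with $x_\iota=O(S^{-1/4})$. We now fix $S$, with $\|f^{(1)}-f\|_r$ as small as we please. We obtain $h\in\D$, and vectors $h_\iota\in\D$ in the span of the $b_\iota$, such that
\begin{equation}\label{target}
\|h-z_1\|<\sqrt c/60,\qquad\langle h,a_\iota\rangle=0,\qquad\langle h_\iota,a_{\iota'}\rangle=\delta_{\iota\iota'}.
\end{equation}

\medskip\noindent\emph{Step 2: storing the target in the phase.}
By (\ref{dom}), there is a profile $g$ with $2g>|h|$ on the supports of $h$ and of all the $h_\iota$. For complex vectors $y=(y_\iota)$ in a small closed ball $\mathbf B$ around zero, the function $h_y=h+\sum y_\iota h_\iota$ satisfies $|h_y|\leq3g$. So $\zeta_y=h_y/(6g)$, extended by zero, belongs to $\D$, and $|\zeta_y|\leq1/2$.

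Fix an integer $R\geq4$ such that $g$, $f^{(1)}$ and all the $\gamma f^{(1)}$ live in $(0,R]$. We also require that $|d|\leq R$ and $s\geq1/R$ for every argument $(d,s)$ of $C_f$ which arises in (\ref{gram}) from two elements of $\Gamma$.

From now on $j$ tends to infinity through the storage levels with $g_{k_j}=g$, while all the objects chosen so far stay fixed. Put $s=B_j/K_j$ and $\omega=\e(K_j\xi)$, and define
\[
u_y=g\,\frac{1-\omega}2\cdot\frac{\zeta_y+\omega}{1+\overline{\zeta_y}\,\omega},\qquad f^{(2)}=f^{(1)}+c_j^{1/2}L_{1/s}\Big(u_y-g\frac{1-\omega}2\Big).
\]
The last factor of $u_y$ has modulus one. For large $j$ we have therefore changed only the phase of the second term of $F_j$. Thus $|f^{(2)}|=|f^{(1)}|$, and (b) is preserved. Since $\|u_y\|_r=O(K_j^r)$, estimate (\ref{decay}) gives $\|f^{(2)}-f^{(1)}\|_r\to0$ uniformly on $\mathbf B$.

Expand $u_y$ in powers of $\omega$. The constant term is $h_y/12$. The coefficient of $\omega^l$ is independent of $j$, continuous in $y$, and $O(2^{-l}g)$. By the Riemann--Lebesgue lemma and the compactness of $\mathbf B$,
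\begin{equation}\label{weak}
u_y-h_y/12\longrightarrow0\quad\text{weakly in }L^2(M),\text{ uniformly for }y\in\mathbf B.
\end{equation}
Property (a) and Proposition \ref{tree} show that, for large $j$,
\begin{equation}\label{three}
c_j^{-1/2}L_sf^{(2)}=u^-+u_y+u^+,
\end{equation}
where $u^-$ lives in $(0,1/K_j]$, $\|u^-\|\leq2$, and $u^+$ lives in $[K_j^3,\infty)$.

Consider the continuous map $\Phi$ on $\mathbf B$ with components
\[
\Phi_\iota(y)=12\,c_j^{-1/2}\big\langle L_sf^{(2)},\xi^i\gamma f^{(2)}\big\rangle.
\]
The vectors $\xi^i\gamma f^{(2)}$ live in $(0,R]$ and converge in norm to $a_\iota$, uniformly in $y$. Hence $u^+$ contributes nothing, and the contribution of $u^-$ tends to zero. By (\ref{target}) and (\ref{weak}), $\Phi(y)-y\to0$ uniformly on $\mathbf B$. Brouwer's theorem, applied to $y\mapsto y-\Phi(y)$, gives a zero $y_j$ of $\Phi$ for large $j$, and $y_j\to0$. We take $y=y_j$.

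\medskip\noindent\emph{Step 3: orthogonality of the old blocks.}
The inner products between different blocks of $\Gamma f^{(2)}$ tend to zero. By (\ref{gram}) and Lemma \ref{correct}, applied with the fixed number $R$, they are cancelled by adding a function $v_1\in\D$ with $\|v_1\|_r\to0$. This function lives in $[R^3,R']$, where $R'$ is independent of $j$. Put $f^{(3)}=f^{(2)}+v_1$. Then $(f^{(3)},\Gamma)$ is admissible for large $j$.

Each $\gamma v_1$ lives in $[R^3,RR']$, where $L_sf^{(2)}$ vanishes for large $j$ by (\ref{three}). Also, $L_sv_1$ lives to the right of $RR'$. So the equations $\Phi(y_j)=0$ persist:
\begin{equation}\label{moments}
\big\langle L_sf^{(3)},\xi^i\gamma f^{(3)}\big\rangle=0\qquad(\gamma\in\Gamma,\ 0\leq i<\ell).
\end{equation}

\medskip\noindent\emph{Step 4: orthogonality of the new block.}
Let $\widetilde\Gamma=\Gamma\cup\{L_sE_d:d\in\Lambda_j\}$. Since $j$ is a storage level, (\ref{par}) and (\ref{digits}) give
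\begin{equation}\label{gap}
0\leq d/s\leq H_{j-1}^{-1}\leq B_j^{-\varepsilon/2}\qquad(d\in\Lambda_j).
\end{equation}
The vectors $\gamma f^{(3)}$, $\gamma\in\Gamma$, live in the fixed interval $(0,RR']$. Taylor's formula for $\e(d\xi/s)$ and (\ref{moments}) therefore yield
\[
\big\langle L_sE_df^{(3)},\gamma f^{(3)}\big\rangle=\big\langle\e(d\xi/s)L_sf^{(3)},\gamma f^{(3)}\big\rangle=O(B_j^{-\varepsilon\ell/2}).
\]
Up to conjugation, these numbers are values $C_{f^{(3)}}(d',s_i/s)$, with $1\leq i\leq n$ and $|d'|\leq B_j^2$ for large $j$. Apply Lemma \ref{correct}, with $B_j^2$ in place of $R$, to cancel them. The correction $v_2$ satisfies
\[
\|v_2\|_r=O(B_j^{2C-\varepsilon\ell/4})\longrightarrow0,
\]
and it preserves (b) and the orthogonality of the old blocks. Put $\widetilde f=f^{(3)}+v_2$. The new block is orthogonal by (b), so $(\widetilde f,\widetilde\Gamma)$ is admissible for large $j$.

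\medskip\noindent\emph{Step 5: the distance.}
For large $j$ we have $L_s\widetilde f=c_j^{1/2}u_{y_j}$ on the support of $h$. By (\ref{weak}) and (\ref{gap}),
\[
\langle L_sE_d\widetilde f,h\rangle=c_j^{1/2}\langle u_{y_j},E_{-d/s}h\rangle=c_j^{1/2}\big(\|h\|^2/12+o(1)\big)
\]
uniformly for $d\in\Lambda_j$. Consider the unit vector
\[
x=(\#\Lambda_j)^{-1/2}\|\widetilde f\|^{-1}\sum_{d\in\Lambda_j}L_sE_d\widetilde f.
\]
Since $\|\widetilde f\|<2$ and $\|h\|>59/60$, (\ref{cap}) gives $|\langle x,h\rangle|\geq\sqrt c/30$ for large $j$. Hence $|\langle x,z_1\rangle|\geq\sqrt c/60$, and
\[
\dist(z_0,\spn\widetilde\Gamma\widetilde f)\leq(1-c/3600)^{1/2}\|z_0\|.
\]
The vector $z-z_0$ is a fixed linear combination of $\Gamma f$. Its distance to $\spn\Gamma\widetilde f$ is thus at most a fixed multiple of $\|\widetilde f-f\|$. Taking first $S$ and then $j$ large completes the proof.
\end{proof}

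\section{Proofs of main theorems}

\subsection{Proof of Theorem \ref{Main}}

Choose $A$ and $Y$ by Lemma \ref{root}. Then $\kappa=\alpha/\varrho<1/2$. Let $h\in\D$ be a unit vector and let $\eta>0$ be small. Lemma \ref{start} gives an admissible pair $(f_1,\emptyset)$ with $\|f_1-h\|<\eta$.

Let $(z_n)$ be a dense sequence in $L^2(M)$ in which every term occurs infinitely often. Put $\theta=(1-c/3600)^{1/2}<1$. Proposition \ref{step} produces admissible pairs $(f_n,\Gamma_n)$, with $\Gamma_n$ increasing, such that $\|f_{n+1}-f_n\|_n<\eta_n$ and
\begin{equation}\label{contract}
\dist(z_n,\spn\Gamma_{n+1}f_{n+1})\leq\theta\dist(z_n,\spn\Gamma_nf_n)+\eta_n.
\end{equation}
The number $\eta_n$ may be chosen after $\Gamma_n$. We take $\eta_n=2^{-n}\eta/(1+\#\Gamma_n)$.

Then $f_n$ converges in $\Sa(M)$ to a function $f$ with $\|f-h\|<2\eta$, and $\#\Gamma_n\,\|f-f_n\|\to0$. Put $\Gamma=\bigcup_n\Gamma_n$. The vectors $\gamma f$, $\gamma\in\Gamma$, are pairwise orthogonal, since each orthogonality relation passes to the limit.

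Moreover, the orthogonal projections onto $\spn\Gamma_nf$ and $\spn\Gamma_nf_n$ differ in norm by $O(\#\Gamma_n\|f-f_n\|)=o(1)$. Let $V$ be the closed span of $\Gamma f$. Letting $n\to\infty$ in (\ref{contract}) along the indices for which $z_n$ equals a given term $z$, we obtain
\[
\dist(z,V)\leq\theta\dist(z,V).
\]
Thus $z\in V$, and $V=L^2(M)$.

Consequently $f/\|f\|$ generates an orthonormal basis. Since $h$ and $\eta$ were arbitrary, such windows are dense in the unit sphere. Finally, the operators in $\Gamma$ come from a subset of $\exp(\Z A_0)\exp(\Z Y)$, where $A_0=(\log4)A$. This set is closed and discrete, because $(A',Y')\mapsto\exp(A')\exp(Y')$ is a diffeomorphism from $\mathfrak m\times\mathfrak p$ onto $G$.\ \rule{0.5em}{0.5em}

\subsection{Proof of Theorem \ref{sharp}}

Suppose that the functions $f_\gamma(t)=\e(b_\gamma e^t)f(t-a_\gamma)$ form an orthonormal basis. Let $Q$ be the orthogonal projection onto the closed span of those with $b_\gamma>0$. We shall compute a Fredholm index in two ways.

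By strong continuity, $\langle f_\gamma,f_{\gamma'}\rangle\neq0$ when $|a_\gamma-a_{\gamma'}|$ and $e^{a_{\gamma'}}|b_\gamma-b_{\gamma'}|$ are small. Hence there is $C_0$ such that
\begin{equation}\label{count}
\#\{\gamma:a_\gamma\in[n,n+1),\ b_\gamma\in I\}\leq C_0
\end{equation}
for all $n\in\Z$ and all intervals $I$ of length $e^{-n}$.

\medskip\noindent\emph{Step 1: a slowly varying multiplier is almost diagonal.}
Let $\beta$ be a real smooth function which equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Put $u(t)=\e(\beta(t/T))$. Let $U$ be multiplication by $u$, and let $U_0$ be the unitary operator given by $U_0f_\gamma=u(a_\gamma)f_\gamma$. We claim that $\|U-U_0\|\to0$ as $T\to\infty$.

Put $W(t,a)=(u(t)-u(a))f(t-a)$, and let $h\in C_c(\R)$. Fix $n$. Let $I_0=(-\infty,n]$ and $I_i=(n+i-1,n+i]$ for $i\geq1$, and put
\[
\Psi_i(b,a)=\int_{I_i}h(t)\overline{W(t,a)}\,\e(-be^t)\,dt.
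\]
In the variable $x=e^t$, this is a Fourier integral of a function supported in $[0,e^{n+i}]$. We use the Sobolev inequality in $a\in[n,n+1]$, followed by the Plancherel--P\'olya inequality in $b$ together with (\ref{count}). This gives
\[
\sum_{a_\gamma\in[n,n+1)}|\Psi_i(b_\gamma,a_\gamma)|^2\leq C\int_n^{n+1}\!\!\int_{I_i}|h|^2\big(|W|^2+|\partial_aW|^2\big)e^{n+i-t}\,dt\,da.
\]
Now $|\sum_i\Psi_i|^2\leq C\sum_ie^i|\Psi_i|^2$, and $e^ie^{n+i-t}\leq Ce^{|t-a|}$ on the domain of integration. Also $|u(t)-u(a)|\leq C\min(1,|t-a|/T)$ and $|u'|\leq C/T$. Summing over $i$ and $n$, we obtain
\[
\sum_\gamma|\langle h,(U-U_0)f_\gamma\rangle|^2\leq C\|h\|^2\int\big(\min(1,t^2/T^2)+T^{-2}\big)\big(|f|^2+|f'|^2\big)e^{|t|}\,dt.
\]
The claim follows by dominated convergence.

Fix $T$ with $\|U-U_0\|<1$. Since $U_0$ commutes with $Q$, the compression of $U$ to the range of $Q$ is invertible. Equivalently, $1+Q(U-1)Q$ is invertible.

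\medskip\noindent\emph{Step 2: comparison with the Riesz projection.}
Pass unitarily to the variable $x=e^t$, and regard $L^2((0,\infty),dx)$ as a subspace of $L^2(\R,dx)$. Extend $Q$ by zero and $u$ by $1$. Let $\Pi$ be the Riesz projection onto the superpositions of the exponentials $\e(bx)$ with $b>0$. Choose $\psi\in C_c^\infty(0,\infty)$ equal to $1$ on the support of $u-1$.

We have $\psi f_\gamma=\e(b_\gamma x)k_\gamma$, where $k_\gamma(x)=\psi(x)x^{-1/2}f(\log x-a_\gamma)$. If $a_\gamma\in[n,n+1)$, Plancherel's theorem gives
\[
\|(\psi Q-\Pi\psi)f_\gamma\|^2\leq\frac{C\|k_\gamma\|_{H^1}^2}{1+b_\gamma^2}\leq\frac{C'}{1+b_\gamma^2}\int_{|t+n|\leq C'}\big(|f|^2+|f'|^2\big)\,dt.
\]
By (\ref{count}), the sum of $(1+b_\gamma^2)^{-1}$ over these $\gamma$ is $O(1+e^n)$. The hypothesis on $f$ makes the sum over all $\gamma$ finite. Since $\psi Q-\Pi\psi$ vanishes on $L^2(-\infty,0)$, it is a Hilbert--Schmidt operator.

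\medskip\noindent\emph{Step 3: the index.}
For bounded operators $X$ and $X'$, the operator $1+XX'$ is Fredholm if and only if $1+X'X$ is, and their indices agree. Put $v=u-1$, so that $v\psi=v$. By this fact and Steps 1 and 2, each of
\[
1+QvQ,\qquad1+v\psi Q,\qquad1+v\Pi\psi,\qquad1+v\Pi,\qquad1+\Pi v\Pi
\]
is in turn Fredholm of index zero. Hence the Toeplitz operator $\Pi u\Pi$ on the range of $\Pi$ has index zero.

However, $u$ is continuous and nonvanishing on $\R\cup\{\infty\}$ and winds once around the origin. By the Gohberg--Krein theorem \cite[Chapter 7]{Do}, the index of such a Toeplitz operator is minus the winding number of its symbol. This contradiction proves the first assertion. The second follows from it and from Theorem \ref{Main}.\ \rule{0.5em}{0.5em}

\subsection{Proof of Corollary \ref{dich}}

If $G_\lambda$ is not nilpotent, apply Theorem \ref{Main}. Otherwise $M$ is nilpotent and the functions $\xi_X$ are polynomials in exponential coordinates. The enveloping algebra of the Lie algebra of $G$ then acts by linear combinations of the operators $X_I$ with polynomial coefficients. These coefficients grow at most polynomially in $|m|$. So for $\alpha>0$ every element of $\Sa(M)$ is a smooth vector of $\pi_\lambda$. By the theorem of \cite{EV} quoted in the introduction, applied to $G_\lambda$, its orbit contains no orthonormal basis.\ \rule{0.5em}{0.5em}

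\end{document}
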